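# A SHORT PROOF OF PERFECT SIMULATION FOR TAME MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Connor and Kendall [*Ann. Appl. Probab.* **17** (2007) 781–808] introduced tame Markov chains and showed that they admit dominated coupling from the past, at least in principle. We give a short proof in which their queue-based dominating process is replaced by a product of independent random integers, reset whenever the target chains coalesce. The argument also applies to every chain with a polynomial drift condition. It shows that all such chains are tame, contrary to a conjecture of Connor and Kendall.

**1. Introduction.** Coupling from the past (*CFTP*), due to Propp and Wilson [14], produces exact draws from the equilibrium of a Markov chain. In principle it is available precisely for uniformly ergodic chains [5]. Its dominated variant (*domCFTP*; see [10]) reaches further. Kendall [9] constructed such an algorithm for each geometrically ergodic chain, and Connor and Kendall [3] extended the construction to *tame* chains. Their argument was repaired and shortened in [4]. That correction, read with Section 3.3 of [3], is the simplest earlier proof known to us.

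In that proof the dominating process drifts down to a level at which the target chains can coalesce. Our observation is that no downward drift is needed. If the process pauses for somewhat longer than the target takes to reach a small set, then coalescence has a fixed probability *at every level*. The process can therefore be left to grow by independent factors and be reset at each coalescence. Its equilibrium is a product of a geometric number of these factors.

As in [3, 9], the issue is existence and not efficiency, and we allow the same kind of operations. Drift and minorization constants are taken as known. We may run the chain, draw from a regeneration measure, and implement a monotone coupling for a multistep kernel conditioned on nonregeneration.

Several ingredients are borrowed. Domination through Markov's inequality comes from [9]. Pausing the dominating process, and weighting its equilibrium by the pause length, come from [3]. Going back a geometric number of steps to a regeneration is the multigamma coupler of Murdoch and Green [12], which rests on the splitting of [1, 13]; see also [6]. Hitting-time bounds like Lemma 5 were obtained by Connor and Fort [2], and estimate (7) occurs in the proof of Theorem 19 of [3]. Both are proved again here.

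Section 2 reviews the earlier construction, and Section 3 contains the whole of the new proof. Section 4 gives an application and a counterexample.

1.1. *Definitions and notation.* As in [3], $X$ is an aperiodic Harris-recurrent chain on a Polish space $\mathcal X$, with kernel $P$ and stationary distribution $\pi$. A *scale function* is a measurable $V:\mathcal X\to[1,\infty)$. A set $C$ is *small* if there are $m\ge1$, $\varepsilon_0>0$ and a probability measure $\nu$ with $P^m(y,\cdot)\ge\varepsilon_0\nu$ for all $y\in C$. We write $T=\inf\{t\ge0:X_t\in C\}$.

We use two textbook facts.

- For each initial law $\mu$, we have $\mu P^t\to\pi$ in total variation ([11], Theorem 13.3.3). In particular, $\pi$ is the only invariant probability measure.
- A draw from a probability kernel into a Polish space can be written as a jointly measurable function of the kernel's argument and a uniform random variable ([8], Lemma 3.22).

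DEFINITION 1 ([3], Definition 14). The chain is *tame with respect to $V$* if there are a small set $C=\{V\le d\}$ and constants $\lambda>0$, $\delta\in[0,1)$, $\beta>0$, $b'<\infty$ such that
$$P^{F(V(x))}V(x)\le\beta V(x)+b'\mathbf 1_C(x),\qquad F(z)=\begin{cases}\lceil\lambda z^\delta\rceil,&z>d,\\1,&z\le d,\end{cases}\tag{1}$$
and $\log\beta<\delta^{-1}\log(1-\delta)$. The last bound is read as $-1$ when $\delta=0$.

Of the condition on $\beta$ we shall use only $\beta<1$. We say that $V$ has *weak drift* if, for some $b\in[0,\infty)$,
$$PV\le V+b.\tag{2}$$

**2. Dominating processes and the earlier proof.** The following is Definition 11 of [3], in the paused form used in Section 3.3 of that paper.

DEFINITION 2. Let $(D_t,A_t)_{t\in\mathbb Z}$ be stationary and ergodic, where $D_t\in[1,\infty)$ and $A_t$ is the time since the latest *update*. Suppose that an update at time $t$ is followed by one at $t^+=t+S(D_t)$, for a deterministic function $S$, and that $D$ is constant in between. Suppose that $D$ is coupled coadaptively to copies of $X$ started from all states at all update times. This means that, given the joint past at an update time $t$, a copy at $x$ has law $P^{S(D_t)}(x,\cdot)$ at time $t^+$.

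We call $D$ a *dominating process based on $V$* if there are $h<\infty$ and $\varepsilon>0$ such that, at update times $t$:

(a) $V(X_t)\le D_t$ implies $V(X_{t^+})\le D_{t^+}$;

(b) if $D_t\le h$ then, with conditional probability at least $\varepsilon$, all copies with $V(X_t)\le D_t$ occupy the same state at time $t^+$;

(c) the event $\{D_t\le h\}$ has positive probability.

A *domCFTP algorithm* simulates $(D,A)$ in equilibrium, backward from time $0$, until it finds a coalescence. It then runs the coalesced copy forward to time $0$. It must halt almost surely and return a draw from $\pi$.

In [3, 4], $D$ is the exponentiated workload of a $D/M/1$ queue, paused using $F$. One needs the equilibrium and time reversal of this queue, and the condition on $\beta$ makes the mean pause finite. Domination and regeneration are reconciled by a separate lemma on mixtures ([3], Lemma 17, proved in [9]), and the output is identified by a renewal argument.

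There is one further difficulty. The pause at the lowest level may be shorter than the order of the corresponding small set. For that case [4] indicates a modified algorithm, requiring another coupling at a random time, and notes that this weakens the result. None of these steps occurs below.

**3. domCFTP for tame chains.** Our aim is the following result.

THEOREM 3. *Let $X$ be tame with respect to $V$.*

(i) *If $V$ has weak drift, then $X$ has a domCFTP algorithm with a dominating process based on $V$.*

(ii) *With or without weak drift, $X$ has a domCFTP algorithm with a dominating process based on a scale function $V^*\le\mathrm{const}\cdot V$.*

Part (i) is the main result, Theorem 15, of [3]. Weak drift is not displayed in that statement. It is, however, a hypothesis of Theorem 16, from which Theorem 15 is deduced, in both [3] and [4]. Section 4.2 shows that (i) is false without it, and part (ii) supplies an algorithm in that case too.

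Both parts follow from a statement that does not mention subsampling.

THEOREM 4. *Suppose that $V$ has weak drift, that $V\le d$ on a small set $C$, and that for some $c<\infty$ and $\delta\in(0,1)$,*
$$\mathbb E_x[T]\le cV(x)^\delta\qquad\text{for all }x.\tag{3}$$
*Then $X$ has a domCFTP algorithm with a dominating process based on $V$.*

3.1. *Reduction to Theorem 4.* Let $X$ be tame. We need only the bound $F(z)\le(\lambda+1)z^\delta$, so if $\delta=0$ we replace it by $1/2$.

LEMMA 5. *We have $(\mathbb E_x[T^{1/\delta}])^\delta\le cV(x)^\delta$, where $c=(\lambda+1)/(1-\beta^\delta)$.*

PROOF. Put $\theta_0=0$ and $\theta_{i+1}=\theta_i+F(V(X_{\theta_i}))$. Let $I\le\infty$ be the first $i$ with $X_{\theta_i}\in C$, and let $Y_i=V(X_{\theta_i})\mathbf 1_{\{i<I\}}$. By (1), $\mathbb E_x[Y_i]\le\beta^iV(x)$. Also $T\le(\lambda+1)\sum_iY_i^\delta$. Now apply Minkowski's inequality in $L^{1/\delta}$. □

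PROOF OF THEOREM 3, GIVEN THEOREM 4. Lemma 5 implies (3), which proves (i).

For (ii), take $V^*(x)=1+\mathbb E_x[T^{1/\delta}]\le(1+c^{1/\delta})V(x)$. Then $V^*=1$ on $C$ and $\mathbb E_x[T]\le V^*(x)^\delta$. Off $C$ we have $PV^*(x)=1+\mathbb E_x[(T-1)^{1/\delta}]\le V^*(x)$. On $C$ we have $F=1$, so (1) bounds $PV$ and hence $PV^*$. Thus Theorem 4 applies to $V^*$. □

3.2. *A single pause.* For the rest of Section 3, assume the hypotheses of Theorem 4 and fix $p$ with $1<p<1/\delta$. The dominating process will pause for $n$ steps when at level $n^p$.

LEMMA 6. *There are $\varepsilon\in(0,1/2)$ and a probability measure $\nu$, concentrated on a sublevel set of $V$, with the following property. Given $\eta>0$, for all sufficiently large $n$ and all $x$ with $V(x)\le n^p$,*
$$P^n(x,\cdot)\ge\varepsilon\nu,\qquad P^nV(x)\le2n^p,\qquad P^n(x,\{V>n^p\})\le\eta.\tag{4}$$

PROOF. Let $P^m(y,\cdot)\ge\varepsilon_0\nu$ on $C$. By conditioning $\nu$ on a sublevel set and reducing $\varepsilon_0$, we may assume that $\nu$ is concentrated on that set. Since $C$ is hit almost surely from every state, $\pi(C)>0$.

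For $y\in C$ and $t\ge2m$ we have $P^t(y,\cdot)\ge\varepsilon_0^2\,\nu P^{t-2m}(C)\,\nu$, and $\nu P^{t-2m}(C)\to\pi(C)$. Hence there are $\varepsilon\in(0,1/2)$ and $t_0$ such that
$$P^t(y,\cdot)\ge2\varepsilon\nu\qquad\text{for }y\in C,\ t\ge t_0.\tag{5}$$
By (3), uniformly over $x$ with $V(x)\le n^p$,
$$\mathbb P_x[T>n/2]\le2cn^{p\delta-1}\longrightarrow0.\tag{6}$$
The first inequality in (4) follows from (5), (6) and the strong Markov property at $T$.

Iterating (2) gives $P^tV\le V+bt$. This yields the second inequality, since $p>1$. Applied from time $T$, it also yields
$$\mathbb E_x[V(X_n);T\le n]\le d+bn.\tag{7}$$
So $P^n(x,\{V>n^p\})\le\mathbb P_x[T>n]+(d+bn)/n^p$, which tends to zero uniformly. □

Choose $\eta\in(0,1/2)$ so small that $\int_0^\eta(2/u)^{1/p}\,du<\varepsilon$. Choose an integer $n_*\ge1$ such that (4) holds for all $n\ge n_*$ and $\nu(V\le n_*^p)=1$. Define an integer-valued multiplier by
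$$M(u)=\begin{cases}\lceil(2/u)^{1/p}\rceil,&0<u\le\eta,\\1,&\eta<u<1-\varepsilon,\\0,&1-\varepsilon\le u<1.\end{cases}$$
Its mean satisfies
$$\kappa:=\int_0^1M(u)\,du\le1-\varepsilon+\int_0^\eta(2/u)^{1/p}\,du<1.$$
For $n\ge n_*$, $V(x)\le n^p$ and $u<1-\varepsilon$, we have
$$P^n(x,\{V>(nM(u))^p\})\le u.\tag{8}$$
Indeed, for $u\le\eta$ this follows from Markov's inequality and the second bound in (4). For $u>\eta$ it follows from the third bound.

LEMMA 7. *There are measurable maps $\phi(n,x,u,v)$ and $\psi(v)$ such that, for $n\ge n_*$ and independent uniform variables $U,U'$ on $(0,1)$,*
$$\phi(n,x,U,U')\sim P^n(x,\cdot),\qquad\psi(U')\sim\nu.$$
*Moreover, whenever $V(x)\le n^p$:*

(a) $V(\phi(n,x,u,v))\le\max\{n_*,nM(u)\}^p$;

(b) $\phi(n,x,u,v)=\psi(v)$ *if* $M(u)=0$.

PROOF. If $V(x)>n^p$, use $v$ to draw from $P^n(x,\cdot)$. Otherwise let $R=P^n(x,\cdot)-\varepsilon\nu$ and $r_j=R(V>(jn)^p)$. The $r_j$ decrease from $r_0=1-\varepsilon$ to $0$.

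If $u\ge1-\varepsilon$, return a draw $\psi(v)$ from $\nu$. If $u<1-\varepsilon$, find the $j\ge1$ with $r_j\le u<r_{j-1}$, and use $v$ to draw from $R$ conditioned on
$$B_j=\{((j-1)n)^p<V\le(jn)^p\}.$$
The index $j$ is chosen with probability $r_{j-1}-r_j=R(B_j)$, so the resulting law is $\varepsilon\nu+R=P^n(x,\cdot)$.

By (8), $r_{M(u)}\le u$ when $u<1-\varepsilon$, and so $j\le M(u)$. This gives (a) for almost every $v$. For the exceptional $v$, return instead a fixed state with $V\le n_*^p$. □

3.3. *The dominating process.* Let $\xi=(\xi_i)_{i\in\mathbb Z}$, where the $\xi_i=(U_i,U_i')$ are independent and uniform on $(0,1)^2$. Write $Q$ for the law of $\xi$ and $\mathbb E$ for expectation under $Q$. Put $M_i=M(U_i)$, and call $i$ a *reset* if $M_i=0$. Consider the recursion
$$N_i=\max\{n_*,M_iN_{i-1}\},\qquad Z_i=\phi(N_{i-1},Z_{i-1},\xi_i).\tag{9}$$

Resets occur arbitrarily far in the past. At each one set $(N_i,Z_i)=(n_*,\psi(U_i'))$, and apply (9) until the next. By Lemma 7(a), $V(Z_i)\le N_i^p$ for all $i$. By Lemma 7(b), (9) then holds at the resets too. Since $(N_i,Z_i)$ is a fixed function of $(\xi_i,\xi_{i-1},\dots)$, this solution is stationary.

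Let $-L$ be the last reset at or before index $0$. Then
$$N_0=n_*M_0M_{-1}\cdots M_{-L+1},\qquad\mathbb E[N_0;L=l]=n_*\varepsilon\kappa^l.\tag{10}$$
In particular, $\mathbb E[N_0]=n_*\varepsilon/(1-\kappa)<\infty$.

We pass to real time by the usual tower construction. On pairs $(\xi,a)$ with $a\in\{0,\dots,N_0-1\}$, define the probability measure
$$\widehat Q(d\xi,a)=Q(d\xi)/\mathbb E[N_0].$$
Put $\sigma_0=-a$ and $\sigma_{i+1}=\sigma_i+N_i$ for $i\in\mathbb Z$, and set
$$D_t=N_i^p,\qquad A_t=t-\sigma_i\qquad\text{for }\sigma_i\le t<\sigma_{i+1}.$$
Advancing the time origin by one step increases $a$ by one, unless $a=N_0-1$, in which case it shifts $\xi$ and sets $a=0$. This bijection preserves $\widehat Q$, because the shift preserves $Q$. An invariant event does not depend on $a$ and is shift-invariant in $\xi$, so it is trivial. Thus $(D,A)$ is stationary and ergodic, with pause function $S(z)=z^{1/p}$.

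Move every copy of $X$ from time $\sigma_i$ to time $\sigma_{i+1}$ by the map $x\mapsto\phi(N_i,x,\xi_{i+1})$. Since $N_0$ depends only on $(\xi_i)_{i\le0}$, under $\widehat Q$ the variable $\xi_1$ is uniform and independent of the past at time $0$. By stationarity, the same is true at any time of the next variable to be used. The coupling is therefore coadapted.

Lemma 7 now gives parts (a) and (b) of Definition 2, with coalescence at every reset. Part (c) holds with $h=n_*^p$.

3.4. *The domCFTP algorithm.* Under $\widehat Q$ the sequence $\xi$ is weighted by the product in (10). Hence $L$ takes the value $l\ge0$ with probability $(1-\kappa)\kappa^l$. Given $L$, all the $U_i$ and $U_i'$ are independent. The variables $U_0,\dots,U_{-L+1}$ have density $M(u)/\kappa$, the variable $U_{-L}$ is uniform on $[1-\varepsilon,1)$, and the rest are uniform on $(0,1)$. Given $\xi$, the age $a$ is uniform on $\{0,\dots,N_0-1\}$.

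This describes how to simulate $(D,A)$ in equilibrium, as far backward as we wish. The most recent coalescence by a reset is at time $\sigma_{-L}$.

ALGORITHM.

- Draw $L$ from the geometric law above, and draw $U_0,\dots,U_{-L+1}$ independently from the density $M(u)/\kappa$.
- Set $N_{-L}=n_*$ and draw the coalesced state $Z_{-L}$ from $\nu$.
- Apply (9) for $i=-L+1,\dots,0$, using fresh uniform variables $U_i'$.
- Draw $a$ uniformly from $\{0,\dots,N_0-1\}$, run $X$ for $a$ steps from $Z_0$, and return the state reached.

LEMMA 8. *The algorithm halts almost surely, and its output has law $\pi$.*

PROOF. It halts because $L$ and $N_0$ are finite. By the definition of $\widehat Q$, the output has law
$$\mu(B)=\frac1{\mathbb E[N_0]}\,\mathbb E\Bigg[\sum_{a=0}^{N_0-1}P^a(Z_0,B)\Bigg].$$
The sum telescopes when we form $\mu P-\mu$. Using (9) and the stationarity of $Z$ under $Q$, we obtain
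$$\mathbb E[N_0]\,\big(\mu P(B)-\mu(B)\big)=\mathbb E[P^{N_0}(Z_0,B)]-Q[Z_0\in B]=Q[Z_1\in B]-Q[Z_0\in B]=0.$$
So $\mu$ is invariant, and $\mu=\pi$. □

Theorem 4, and with it Theorem 3, is now proved.

**4. Examples.** Neither of the following is needed for the proof above.

4.1. *Polynomial drift.* Suppose that, for some $\alpha\in(0,1)$ and $c_0>0$,
$$PV\le V-c_0V^\alpha+b\mathbf 1_C,\tag{11}$$
where $C$ is small and $V\le d$ on $C$. Such chains were shown to be tame for $\alpha>3/4$ in [3], and for $\alpha>1/2$ in [2]. Conjecture 23 of [3] asserts that some chain satisfying (11) is not tame. We know of no earlier resolution of it.

COROLLARY 9. *Every chain satisfying (11) has a domCFTP algorithm based on $V$, and is tame with respect to $V^s$ for each $s\in(1-\alpha,1)$.*

PROOF. Put $\delta=1-\alpha$. As in [7], concavity gives
$$PV^\delta\le(V-c_0V^\alpha)^\delta\le V^\delta-\delta c_0\qquad\text{off }C.$$
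Optional stopping yields $\mathbb E_x[T]\le V(x)^\delta/(\delta c_0)$, so Theorem 4 applies.

For tameness, take $1/s<p<1/\delta$, and put $W=V^s$ and $n=\lceil W(x)^{1/(sp)}\rceil$. Then $V(x)\le n^p$. By Hölder's inequality, (4), (6) and (7), as $W(x)\to\infty$,
$$P^nW(x)\le(2n^p)^s\,\mathbb P_x[T>n]^{1-s}+(d+bn)^s=o(W(x)).$$
So outside a sufficiently large sublevel set, $W$ satisfies (1) with exponent $1/(sp)<1$ and with $\beta$ as small as we please. That set is small by Lemma 6, and $PW\le V+b$ is bounded on it. □

4.2. *Weak drift cannot be dropped from Theorem 3(i).* Take an absorbing state $0$, states $y_{t,k}$ for $t,k\ge1$, and states $x_{t,k}$ for $t\ge2$, $k\ge1$. The chain moves deterministically along
$$y_{t,k}\to y_{t-1,k}\to\cdots\to y_{1,k}\to0.$$
From $x_{t,k}$ it moves to $y_{t,k}$ with probability $t^{-3}$, and otherwise to $0$. Set
$$V(0)=V(x_{t,k})=1,\qquad V(y_{1,k})=8k,\qquad V(y_{t,k})=t^3\quad(t\ge2).$$
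The set $C=\{V\le1\}$ is small, and $PV\le2$ on it. Off $C$ we have $V\ge8$, and the chain is at $0$ after $\lceil V^{1/2}\rceil$ steps. So the chain is tame, with $\delta=1/2$ and $\beta=1/8$.

Suppose that $D$ were a dominating process based on $V$. At an update time it dominates every $x_{t,k}$. If the next pause has length $n\ge2$, the copy started at $x_{n,k}$ ends that pause with $V=8k$ with probability $n^{-3}$. Since $k$ is arbitrary, $D$ would be infinite with positive probability. So all pauses have length one. But then the copies started at $x_{2,k}$ give the same contradiction two updates later.

**5. Conclusions and questions.** Weak drift and the hitting-time bound (3) suffice for *domCFTP*, and tameness enters only through Lemma 5. The number of coupled updates is geometric. The pauses may be very long, however, and we make no claim of practicality.

The proof needs room for an exponent $p$ between $1$ and $1/\delta$. It therefore does not settle the broader question raised in [3], of whether every positive recurrent chain has a *domCFTP* algorithm. It would be interesting to know whether multipliers depending on the current level can close this gap.
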